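# Radically different opinions: sharp bounds for every prior and for any number of outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n$ experts share a prior but have different information. For $\delta<1/2$, Burdzy and Pal ($n=2$) and Cichomski and Osękowski (all $n$) proved that two of their conditional probabilities of an event differ by at least $1-\delta$ with probability at most $\min\{1,n\delta/(1+\delta)\}$. We strengthen this theorem in two ways. First, we find the sharp bound for opinions about a variable with $k$ possible outcomes. Second, for a single event, we find the exact maximum for every number of experts, every threshold and every prior probability. The second result solves an open problem of Burdzy and Pitman.

## 1. Introduction

Throughout, $n\ge2$, $\tau=1-\delta$ and $q=1-p$. A *model* consists of a probability space, an event $A$, and sub-$\sigma$-fields $\mathcal G_1,\dots,\mathcal G_n$. The opinion of expert $i$ is $X_i=P(A\mid\mathcal G_i)$. Define
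$$
\varepsilon_n(\delta,p)=\sup P\Big(\max_{i,j}|X_i-X_j|\ge1-\delta\Big),
$$
where the supremum is over all models with $P(A)=p$. The reflection $(A,X_i)\mapsto(A^c,1-X_i)$ shows that $\varepsilon_n(\delta,p)=\varepsilon_n(\delta,1-p)$.

### Previous results

Let $\delta<1/2$. Burdzy and Pitman [BP] showed that $\sup_p\varepsilon_2(\delta,p)$ lies between $2\delta/(1+\delta)$ and $2\delta$, and that the lower bound is exact for two-valued opinions. Burdzy and Pal [BPal] proved that it is exact in general. Cichomski and Osękowski [CO] extended this to
$$
\sup_p\varepsilon_n(\delta,p)=\min\Big\{1,\frac{n\delta}{1+\delta}\Big\}.\tag{1}
$$
To my knowledge, (1) is the strongest previous result of this kind.

For a prescribed prior, [BP] and [BPal] determine $\varepsilon_2(\delta,p)$ when $p$ lies between $2\delta/(1+\delta)$ and $(1-\delta)/(1+\delta)$. Also, [BP] gives the bound $\varepsilon_2(\delta,p)\le2pq/\tau$. Finding the exact value for the remaining priors is Problem 5.4 of [BP].

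In related work, Cichomski and Petrov [CP] found the sharp bound for two independent experts. Kravchenko [K] found the least covariance for each prior, and the largest moments of $|X_1-X_2|$ for $p=1/2$.

### New results

For the first result, replace $A$ by a random variable $S$ with values in $\{1,\dots,k\}$. The opinion of expert $i$ is now the conditional law $\pi_i$ of $S$ given $\mathcal G_i$. We use the total variation distance
$$
\|x-y\|=\max_B|x(B)-y(B)|=1-\sum_s\min\{x(s),y(s)\}.
$$

**Theorem 1 (any number of outcomes).** *Let $k\ge2$. The maximum over all models of $P(\max_{i,j}\|\pi_i-\pi_j\|\ge1-\delta)$ equals*
$$
\min\Big\{1,\frac{n(k-1)\delta}{1+(k-1)\delta}\Big\}\qquad\text{if }0\le\delta<\frac1k,
$$
*and equals $1$ if $1/k\le\delta\le1$.*

Applying (1) to each event $\{S\in B\}$ and summing gives only $(2^{k-1}-1)n\delta/(1+\delta)$. The case $k=2$ of Theorem 1 is (1) itself. Our proof of the upper bound takes a few lines, so it also supplies the simple proof requested in Problem 5.1 of [BP].

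The remaining results concern a single event $A$.

**Theorem 2 (every prior).** *Let $0\le p\le1/2$.*

*(a) Suppose $0<\delta<1/2$. For $z\in[1-\delta,1+\delta]$ put*
$$
w_0(z)=\frac{z^2+\tau^2}{2},\qquad w_1(z)=(1+\delta)z-\tau,
$$
$$
G(z)=\tau(z-p)-(n-2)\Big(\delta pz+\frac{q(z-\tau)^2}{4}\Big).
$$
*Then*
$$
\varepsilon_n(\delta,p)=\min\Big\{1,\ \frac{n\delta}{1+\delta},\ 1-\max_{1-\delta\le z\le1+\delta}\frac{G(z)}{\max\{w_0(z),w_1(z)\}}\Big\}.\tag{2}
$$

*(b) Suppose $1/2\le\delta<1$. Then*
$$
\varepsilon_n(\delta,p)=\min\Big\{1,\ \frac{n\delta p}{1-\delta},\ 2n\delta p+(2\delta-1)q\Big\}.\tag{3}
$$
*In both cases the supremum is attained.*

The maximum in (2) can be found by solving quadratic equations. For two experts the answer is as follows.

**Corollary 3.** *Let $0<\delta<1/2$ and $0\le p\le1/2$. Put*
$$
\zeta=1+\delta-\sqrt{\max\{6\delta-2,0\}},\qquad p_*=\frac{\zeta^2-\tau^2}{2\zeta}.
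$$
*Then*
$$
\varepsilon_2(\delta,p)=
\begin{cases}
\dfrac{p+\tau-\sqrt{p^2+\tau^2}}{\tau},&p\le p_*,\\[3mm]
\min\Big\{\dfrac{2\delta}{1+\delta},\ 1-\dfrac{2\tau(\zeta-p)}{\zeta^2+\tau^2}\Big\},&p\ge p_*.
\end{cases}
$$

For $\delta\le1/3$ we have $p_*=2\delta/(1+\delta)$, and the second line is the constant $2\delta/(1+\delta)$. As $p\to0$, the value is asymptotic to $p/\tau$, which is half of the earlier bound. Corollary 3, together with (3) at $\delta=1/2$, solves Problem 5.4 of [BP].

We derive (2) from a more precise theorem. It allows two opposing camps of any sizes, and it separates disagreement on $A$ from disagreement on $A^c$. Write $X_{(1)}\le\dots\le X_{(n)}$ for the ordered opinions.

**Theorem 4 (two camps).** *Let $0<\delta<1/2$ and $0\le p\le1$. Let $\ell,h\ge1$ be integers with $\ell+h\le n$, and let*
$$
D=\{X_{(n+1-h)}-X_{(\ell)}\ge\tau\}.
$$
*For $0\le a\le p$ and $0\le b\le q$, define the nonnegative numbers*
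$$
T=a+b,\qquad r_1=\frac{np-(\ell+h)a}{h},\qquad r_0=\frac{nq-(\ell+h)b}{\ell}.
$$
*There is a model with $P(A)=p$, $P(D\cap A)\ge a$ and $P(D\cap A^c)\ge b$ if and only if*
$$
\tau T\le\delta(r_0+r_1),\tag{I}
$$
$$
(\tau+2x)(\tau T-\delta r_1)\le\tau a+x^2r_0\quad\text{for all }x\in[0,\delta],\tag{II}
$$
$$
(\tau+2x)(\tau T-\delta r_0)\le\tau b+x^2r_1\quad\text{for all }x\in[0,\delta].\tag{III}
$$

**Methods and credit.** Our upper bounds come from pointwise inequalities involving terms of mean zero. This is the duality approach of Arieli, Babichenko and Sandomirskiy [ABS], also used in [K]. The work here lies in finding the right test functions and the matching models. Lemma 5 below is a symmetrized form of [ABS, Theorem 1]; see also [AB]. The idea of pooling the opinions of all experts appears in [CO]. The only external theorem we use is the minimax theorem.

## 2. A lemma for building models

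Let $\Delta$ be the set of probability vectors on a finite set of outcomes. Let $e^s\in\Delta$ be the vector concentrated on $s$. Write $|\mu|$ for the total mass of a measure $\mu$. All measures in this section are nonnegative and finitely supported.

**Lemma 5.** *Let $(p_s)\in\Delta$ and $2\le N\le n$. Let $\mu$ be a measure on $\Delta$, and put $\mu_s(\{x\})=x(s)\mu(\{x\})$. For each $s$, let $\gamma_s$ be a measure on $\Delta^N$. Suppose that, for each $s$,*
$$
|\mu_s|\le np_s,\qquad|\gamma_s|\le p_s,
$$
*and the sum of the $N$ marginals of $\gamma_s$ is at most $\mu_s$.*

*Then there is a model with $P(S=s)=p_s$ for all $s$ that has the following property. For each $s$, with probability at least $|\gamma_s|$, we have $S=s$ and the opinions of some $N$ distinct experts form a point in the support of $\gamma_s$.*

*Proof.* Adding mass to $\mu$ at $e^s$ changes only $\mu_s$. So we may assume $|\mu_s|=np_s$ for all $s$.

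Subtract the $N$ marginals of $\gamma_s$ from $\mu_s$. The remainder can be written as $(np_s-N|\gamma_s|)\lambda_s$, with $\lambda_s$ a probability measure. The measure
$$
\gamma_s\otimes\lambda_s^{\otimes(n-N)}+(p_s-|\gamma_s|)\,\lambda_s^{\otimes n}
$$
on $\Delta^n$ has mass $p_s$, and its $n$ marginals sum to $\mu_s$. Average it over all permutations of the coordinates, and use the result as the measure $P(S=s,(Z_1,\dots,Z_n)\in\cdot\,)$. Then
$$
P(S=s,Z_i=x)=x(s)\mu(\{x\})/n.
$$
Hence the conditional law of $S$ given $Z_i$ is $Z_i$. Take $\mathcal G_i=\sigma(Z_i)$. ∎

For a single event we take $S=\mathbf 1_A$ and identify $\Delta$ with $[0,1]$. A mass $m$ at $t\in[0,1]$ then contributes $tm$ to $\mu_1$ and $(1-t)m$ to $\mu_0$.

## 3. Proof of Theorem 1

If $\delta\ge1/k$, let $S$ be uniform, let one expert know $S$, and let another know nothing. Their opinions are always at distance $1-1/k\ge1-\delta$.

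From now on let $\delta<1/k$, and put $c=(k-1)\delta$.

**Upper bound.** For $x\in\Delta$ define
$$
B_x=\{s:x(s)\le\delta\},\qquad u(x,s)=c+\mathbf 1\{s\in B_x\}-x(B_x).
$$
Since $k\delta<1$, we have $|B_x|\le k-1$. Thus $x(B_x)\le c$, and $u\ge0$. Conditioning on $\mathcal G_i$ gives $\mathbb E\,u(\pi_i,S)=c$.

Suppose $\|x-y\|\ge1-\delta$, that is, $\sum_s\min\{x(s),y(s)\}\le\delta$. Then $B_x\cup B_y$ contains every outcome, so $|B_x\cap B_y|\le k-2$. Therefore
$$
x(B_x)+y(B_y)=\sum_s\min\{x(s),y(s)\}+\sum_{s\in B_x\cap B_y}\max\{x(s),y(s)\}\le\delta+(k-2)\delta=c.
$$
It follows that $u(x,s)+u(y,s)\ge2c+1-c=1+c$ for every $s$. Hence
$$
(1+c)\,\mathbf 1\Big\{\max_{i,j}\|\pi_i-\pi_j\|\ge1-\delta\Big\}\le\sum_{i=1}^nu(\pi_i,S).
$$
Taking expectations bounds the probability by $nc/(1+c)$.

**Sharpness.** We may assume $\delta>0$. Put $T=\min\{1,nc/(1+c)\}$ and $p_s=1/k$. Define $v^t\in\Delta$ by $v^t(t)=1-c$ and $v^t(s)=\delta$ for $s\ne t$. Let $\mu$ give mass $T/k$ to each $e^s$ and mass $T/(kc)$ to each $v^t$. Then
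$$
|\mu_s|=\frac{T(1+c)}{kc}\le\frac nk,\qquad\mu_s(\{e^s\})=\frac Tk,\qquad\mu_s(\{v^t\})=\frac{T}{k(k-1)}\quad(t\ne s).
$$
Let $\gamma_s$ give mass $T/(k(k-1))$ to each pair $(e^s,v^t)$ with $t\ne s$. The two members of such a pair are at distance $1-\delta$. Lemma 5 applies with $N=2$, and $\sum_s|\gamma_s|=T$. ∎

## 4. Proof of Theorem 4

Reflection interchanges $(p,a,h,r_1)$ with $(q,b,\ell,r_0)$, and therefore (II) with (III).

### Necessity

Enlarge the probability space by independent randomization, which does not change the $X_i$. Choose an event $D'\subseteq D$ with $P(D'\cap A)=a$ and $P(D'\cap A^c)=b$.

On $D'$, order the experts by opinion, breaking ties by index. Let $L$ consist of the first $\ell$ experts and $H$ of the last $h$. Let $U$ and $V$ be the opinions of uniformly chosen members of $L$ and $H$, respectively. On $D'$, all opinions in $L$ are at most $\delta$, all opinions in $H$ are at least $\tau>\delta$, and $V\ge U+\tau$.

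Call expert $i$ *free* unless $D'$ occurs and $i\in L\cup H$. If $M$ is the number of free experts, then
$$
\mathbb E[M\mathbf 1_{A^c}]=\ell r_0,\qquad\mathbb E[M\mathbf 1_A]=hr_1.
$$

Let $f:[0,\delta]\to[0,\infty)$ and $g:[\tau,1]\to[0,\infty)$ be continuous, with $uf(u)\le\alpha$ and $(1-v)g(v)\le\beta$. Extend both by zero to $[0,1]$.

Each variable $f(X_i)(\mathbf 1_A-X_i)$ has mean zero, and it vanishes for members of $H$. Summing over $i$ gives
$$
\ell\,\mathbb E\big[\mathbf 1_{D'}f(U)(\mathbf 1_A-U)\big]=\mathbb E\sum_{i\text{ free}}f(X_i)(X_i-\mathbf 1_A)\le\alpha\,\mathbb E[M\mathbf 1_{A^c}]=\alpha\ell r_0.
$$
In the same way, $h\,\mathbb E[\mathbf 1_{D'}g(V)(V-\mathbf 1_A)]\le\beta hr_1$. Consequently
$$
\mathbb E\Big[\mathbf 1_{D'}\big(f(U)(\mathbf 1_A-U)+g(V)(V-\mathbf 1_A)\big)\Big]\le\alpha r_0+\beta r_1.\tag{4}
$$
Taking $f=1$ and $g=1$ on their domains, with $\alpha=\beta=\delta$, proves (I).

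To prove (II), fix $x\in(0,\delta]$; the case $x=0$ follows by continuity. Put $y=x+\tau$ and $z=2x+\tau$, so that $y^2=x^2+\tau z$. Take
$$
f(u)=\min\Big\{\frac{x^2}{u},\frac{z}{\delta-u}\Big\},\qquad g(v)=\min\Big\{\frac{y^2}{v},\frac{\delta z}{1-v}\Big\},
$$
where a fraction with zero denominator is $+\infty$. These functions are finite and continuous, and we may use $\alpha=x^2$ and $\beta=\delta z$. We claim that, whenever $v\ge u+\tau$,
$$
vg(v)-uf(u)\ge\tau z,\qquad(1-u)f(u)-(1-v)g(v)\ge\tau z-\tau.\tag{5}
$$

The function $vg(v)$ is nondecreasing and $(1-v)g(v)$ is nonincreasing. So it suffices to treat $v=u+\tau$, and by continuity we may assume $0<u<\delta$. Then $1-v=\delta-u$, and
$$
y^2=\tau z+x^2,\qquad\frac{\delta zv}{1-v}=\tau z+\frac{zu}{\delta-u}.
$$
These identities show that $vg(v)=\tau z+uf(u)$, which gives the first part of (5). They also show that the minima defining $f(u)$ and $g(v)$ are both attained by the first entry, or both by the second.

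The second part of (5) now reduces to $g(v)\le f(u)+\tau$. If the first entries are minimal, this is the Cauchy–Schwarz inequality
$$
\frac{(x+\tau)^2}{u+\tau}\le\frac{x^2}{u}+\frac{\tau^2}{\tau}.
$$
If the second entries are minimal, then $g(v)=\delta f(u)\le f(u)$. This proves (5).

By (5), the integrand in (4) is at least $\mathbf 1_{D'}(\tau z-\tau\mathbf 1_A)$. Hence
$$
\tau zT-\tau a\le x^2r_0+\delta zr_1,
$$
which is (II). Reflection gives (III).

### Sufficiency

Assume (I)–(III). Let $J$ be the convex set of quadruples $(m,m',x,x')$ satisfying
$$
m,m'\ge0,\quad m+m'=T,\quad x,x'\in[0,\delta],\quad\tau m\le xr_0,\quad\tau m'\le x'r_1.
$$
On $J$ define
$$
F_1=(x+\tau)m+(\delta-x')m',\qquad F_0=(\delta-x)m+(x'+\tau)m'.
$$
Note that $F_0+F_1=T$.

We first find a point of $J$ at which $F_1\le a$. If $\tau T\le\delta r_1$, take $(0,T,0,\delta)$, where $F_1=0$. Otherwise (I) shows that $r_0>0$ and that
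$$
x=\frac{\tau T-\delta r_1}{r_0}\in(0,\delta].
$$
The point $(xr_0/\tau,\ \delta r_1/\tau,\ x,\ \delta)$ then belongs to $J$. There $F_1=x(x+\tau)r_0/\tau$, which is at most $a$ by (II) applied to this $x$.

Symmetrically, (III) gives a point of $J$ at which $F_0\le b$, that is, $F_1\ge a$. Since $J$ is connected, some point of $J$ has $F_1=a$ and $F_0=b$. Fix this point, and put $y=x+\tau$ and $y'=x'+\tau$.

We apply Lemma 5 with $N=\ell+h$. Write $\langle u,v\rangle$ for the tuple consisting of $\ell$ copies of $u$ and $h$ copies of $v$. Each of $\mu,\gamma_1,\gamma_0$ will be a sum of contributions from two blocks.

The first block is omitted if $m=0$. Otherwise $x>0$, and we place masses as follows.

| Location | Mass in $\mu$ | Mass in $\mu_1$ | Mass in $\mu_0$ |
|---|---|---|---|
| $x$ | $\ell my/x$ | $\ell my$ | $\ell m(1-y)+\ell m\tau/x$ |
| $y$ | $hm$ | $hmy$ | $hm(1-y)$ |

Give $\langle x,y\rangle$ mass $my$ in $\gamma_1$ and mass $m(1-y)$ in $\gamma_0$. Their marginals use up the whole block, except for a mass $\ell m\tau/x\le\ell r_0$ in $\mu_0$.

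The second block is the reflected construction, and is omitted if $m'=0$. It puts $\mu$-mass $\ell m'$ at $1-y'$ and $hm'y'/x'$ at $1-x'$. Give $\langle1-y',1-x'\rangle$ mass $m'(1-y')$ in $\gamma_1$ and mass $m'y'$ in $\gamma_0$. Their marginals use up the whole block, except for a mass $hm'\tau/x'\le hr_1$ in $\mu_1$.

Altogether $|\gamma_1|=F_1=a\le p$ and $|\gamma_0|=F_0=b\le q$, while
$$
|\mu_1|\le(\ell+h)a+hr_1=np,\qquad|\mu_0|\le(\ell+h)b+\ell r_0=nq.
$$
In both tuples the two values differ by $\tau$. Lemma 5 gives the required model. ∎

The following observation will help in checking the conditions.

**Lemma 6.** *In the setting of Theorem 4, assume (I). If $\tau b\le\delta r_1$, then (II) holds. If $\tau a\le\delta r_0$, then (III) holds. In particular, at least one of (II) and (III) holds.*

*Proof.* Suppose $\tau b\le\delta r_1$, and put $t=\tau T-\delta r_1$. Then $t\le\tau a$, and (I) gives $t\le\delta r_0$. If $t\le0$, then (II) is clear. If $t>0$, then
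$$
(\tau+2x)t-x^2r_0\le t\Big(\tau+2x-\frac{x^2}{\delta}\Big)\le t(\tau+\delta)=t\le\tau a.
$$
The second assertion is symmetric. By (I), the two hypotheses cannot both fail. ∎

## 5. Proofs of Theorem 2(a) and Corollary 3

### Proof of Theorem 2(a)

Take $\ell=h=1$ in Theorem 4, so that $r_1=np-2a$ and $r_0=nq-2b$. Condition (I) becomes $T\le n\delta/(1+\delta)$. With $z=\tau+2x$, condition (II) becomes
$$
w_1(z)a+w_0(z)b\le n(\delta pz+qx^2).
$$
A direct calculation gives $G(z)=w_1(z)p+w_0(z)q-n(\delta pz+qx^2)$. So (II) is equivalent to
$$
G(z)\le w_1(z)(p-a)+w_0(z)(q-b)\qquad\text{for all }z\in[1-\delta,1+\delta].\tag{6}
$$
This equivalence is algebraic and holds for all real $a,b$. Both weights are positive on the interval.

**Upper bound.** In any model, let $a=P(D\cap A)$ and $b=P(D\cap A^c)$. The right side of (6) is at most $(1-T)\max\{w_0(z),w_1(z)\}$. Together with (I) and $T\le1$, this bounds $T=P(D)$ by the right side of (2). In particular, that expression is nonnegative.

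**Attainment.** Now let $T$ denote the right side of (2), and consider the segment
$$
\Sigma=\{(a,b):0\le a\le p,\ 0\le b\le q,\ a+b=T\}.
$$
Condition (I) holds throughout $\Sigma$. Let $\Sigma_2$ and $\Sigma_3$ be the closed subsets on which (II) and (III) hold, respectively. By Lemma 6 they cover $\Sigma$. If both are nonempty, they intersect by connectedness, and Theorem 4 completes the proof.

The point $(pT,qT)$ belongs to $\Sigma_3$. Indeed, (I) and $q\ge p$ give
$$
\delta r_0=q\delta(n-2T)\ge q\tau T\ge p\tau T=\tau a,
$$
so Lemma 6 applies.

To find a point of $\Sigma_2$, consider
$$
\Phi(z,\theta)=G(z)-(1-T)\big(\theta w_1(z)+(1-\theta)w_0(z)\big)
$$
on $[1-\delta,1+\delta]\times[0,1]$. This function is continuous, concave in $z$, and affine in $\theta$. For such a function on a product of compact intervals, the minimax theorem [S] states that
$$
\min_\theta\max_z\Phi=\max_z\min_\theta\Phi.
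$$
The right side is at most $0$ by the definition of $T$. Hence there is $\theta\in[0,1]$ for which
$$
a=p-\theta(1-T),\qquad b=q-(1-\theta)(1-T)
$$
satisfy (6), and therefore (II). We have $a\le p$, $b\le q$ and $a+b=T$. There are three cases.

* If $a,b\ge0$, then $(a,b)\in\Sigma_2$.
* If $b<0$, then $T<a\le p$, so $(T,0)\in\Sigma$. This point lies in $\Sigma_2$ by Lemma 6.
* If $a<0$, then $T<b\le q$, so $(0,T)\in\Sigma$. Condition (II) for $(a,b)$ at $x=0$ gives $\tau T\le n\delta p+(1-2\delta)a\le n\delta p$. Thus at the point $(0,T)$ the left side of (II) is nonpositive for every $x$, and $(0,T)\in\Sigma_2$. ∎

### Proof of Corollary 3

For $n=2$ we have $G(z)=\tau(z-p)$, and (2) reads
$$
1-\varepsilon_2(\delta,p)=\max\Big\{\frac{\tau}{1+\delta},\ \max_{\tau\le z\le1+\delta}\frac{\tau(z-p)}{\max\{w_0(z),w_1(z)\}}\Big\}.\tag{7}
$$
Since $\delta<1/2$, we have $6\delta-2<4\delta^2$, and so $\tau<\zeta\le1+\delta$. Moreover,
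$$
2\big(w_0(z)-w_1(z)\big)=(1+\delta-z)^2-(6\delta-2).
$$
The denominator in (7) is therefore $w_0$ on $[\tau,\zeta]$ and $w_1$ on $(\zeta,1+\delta]$. If the latter interval is nonempty, then $w_0(\zeta)=w_1(\zeta)$. The function
$$
\frac{G(z)}{w_1(z)}=\frac{\tau}{1+\delta}\Big(1+\frac{\tau-(1+\delta)p}{w_1(z)}\Big)
$$
is either decreasing or everywhere at most $\tau/(1+\delta)$. In both cases the interval $(\zeta,1+\delta]$ can be discarded from (7).

For $z>0$, the function $G(z)/w_0(z)=2\tau(z-p)/(z^2+\tau^2)$ increases up to
$$
z_p=p+\sqrt{p^2+\tau^2}\ge\tau
$$
and decreases afterwards. Its maximum is $\tau/z_p$. Also, $z_p\le\zeta$ if and only if $p\le p_*$.

If $p\le p_*$, then $\tau/z_p\ge\tau/(1+\delta)$. So $\varepsilon_2(\delta,p)=1-\tau/z_p$, which is the first formula. If $p\ge p_*$, the maximum over $[\tau,\zeta]$ is attained at $\zeta$, which gives the second formula. ∎

### Two further consequences of Theorem 4

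Let $0<\delta<1/2$.

*Equal camps.* If $\ell=h$, conditions (I)–(III) are those for $\ell=h=1$ with $n$ replaced by $n/\ell$. The derivation of (2) from these conditions works for any real $n\ge2$. Hence, for $p\le1/2$, formula (2) with $n/\ell$ in place of $n$ gives the exact maximal probability of two opposing camps of size $\ell$.

*A complete split.* Suppose $\ell+h=n$ and $\ell\le h$. The maximum of $P(D)$ over all priors is then
$$
\frac{n\delta}{\ell+h\delta}.
$$
Indeed, $r_0+r_1\le n(1-T)/\ell$, so (I) gives the upper bound. For attainment, take $a=p=n\delta/(\ell+h\delta)$ and $b=0$. Then $r_1=0$ and $\tau a=\delta r_0$, so (I) holds, and Lemma 6 gives (II) and (III).

## 6. Proof of Theorem 2(b)

Here $0<\tau\le1/2$. Let $D=\{\max_{i,j}|X_i-X_j|\ge\tau\}$.

**Upper bound.** Put $a=P(D\cap A)$ and $b=P(D\cap A^c)$. Define $\phi(t)=(1-t)/t$ for $t\ge\tau$, and $\phi(t)=0$ for $t<\tau$. On $D$ some opinion is at least $\tau$, so
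$$
b\le\sum_iP(X_i\ge\tau,\ A^c)=\sum_i\mathbb E[X_i\phi(X_i)]=\mathbb E\Big[\mathbf 1_A\sum_i\phi(X_i)\Big].
$$
We always have $\phi\le\delta/\tau$. On $D$, either the smallest opinion is below $\tau$ or the largest is at least $2\tau$. In either case some $i$ satisfies
$$
\phi(X_i)\le\frac{1-2\tau}{2\tau}=\frac\delta\tau-\frac1{2\tau}.
$$
Hence $b\le n\delta p/\tau-a/(2\tau)$, that is,
$$
a+2\tau b\le2n\delta p.
$$
Since $2\tau\le1$, this gives $a+b\le n\delta p/\tau$. Since $b\le q$, it also gives $a+b\le2n\delta p+(1-2\tau)q$. As $1-2\tau=2\delta-1$, the upper bound in (3) follows.

**Attainment.** Put
$$
\bar p=\frac{2\tau}{2n\delta+2\tau-1}.
$$
Since $2n\delta-1\ge1\ge2\tau$, we have $\bar p\le1/2$. The condition $p\le\bar p$ is equivalent to $2n\delta p-2\tau q\le p$.

First suppose $p\le\bar p$. Set
$$
b=\min\{q,\ n\delta p/\tau\},\qquad a=2n\delta p-2\tau b.
$$
Then $0\le a\le p$, and $a+b$ equals the second or third expression in (3). Let $\mu$ give mass $b$ to $0$, mass $(np-a)/\tau$ to $\tau$, and mass $a/(2\tau)$ to $2\tau$.

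The measure $\mu_1$ has mass $a$ at $2\tau$ and mass $np-a\ge a$ at $\tau$. Let $\gamma_1$ give mass $a$ to the pair $(\tau,2\tau)$.

The measure $\mu_0$ has mass $b$ at $0$. Its total mass at $\tau$ and $2\tau$ is
$$
\frac{\delta(np-a)}{\tau}+\frac{(1-2\tau)a}{2\tau}=\frac{n\delta p}{\tau}-\frac a{2\tau}=b.
$$
Let $\gamma_0$ pair this mass with the mass at $0$.

Now $|\gamma_1|=a\le p$, $|\gamma_0|=b\le q$, $|\mu_1|=np$ and $|\mu_0|=2b\le nq$. Lemma 5 gives a model with $P(D)\ge a+b$, which proves (3) for $p\le\bar p$.

At $p=\bar p$ we have $a=p$ and $b=q$, so this model has $P(D)=1$. Its reflection has prior $1-\bar p$ and also has $P(D)=1$. Choose between these two models by a suitably biased coin that every expert observes. This gives $P(D)=1$ for every $p\in[\bar p,1/2]$. ∎
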